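\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
\newcommand{\EH}{\mathit{EH}}
\newcommand{\LOSS}{\widehat{\mathfrak{L}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Handle cancellation and the $\EH$ class]{Handle cancellation and the functoriality
of the $\EH$ class under Lagrangian concordances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Golla and Juh\'asz that regular Lagrangian concordances
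preserve the $\EH$ class and the LOSS invariant. A Weinstein handle multiplies the contact class by a
universal constant, and a single cancelling pair shows that the constants equal~$1$.
We treat all decorations of the concordance. Twisting the decoration changes the image of
the $\EH$ class by the basepoint moving map, and an example shows that this factor,
which is missing from the original statement, cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology is a natural invariant of knots with two marked points~\cite{JTZ}, and
Juh\'asz~\cite{cob} associated maps to concordances decorated with two arcs. The decorations matter:
Sarkar~\cite{Sarkar} showed that carrying the marked points once around the knot can act non-trivially.

Let $\Lambda$ be an oriented Legendrian knot in a closed, connected contact 3-manifold $(Y,\xi)$.
The exterior $M_\Lambda$ of a standard neighborhood $N(\Lambda)$ has convex boundary, and its dividing set
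$\gamma_\Lambda$ consists of two curves parallel to the contact framing. Filling $M_\Lambda$ along this slope
gives a manifold~$Y_\Lambda$. The core $\Lambda'$ of the filling carries two points~$P_\Lambda$,
whose meridians form~$\gamma_\Lambda$. Following Stipsicz and V\'ertesi~\cite{SV}, we consider
the Honda--Kazez--Mati\'c class~\cite{contact} of the exterior,
\[
\EH(\Lambda) := \EH(\xi|_{M_\Lambda}) \in \SFH(-M_\Lambda,-\gamma_\Lambda)
= \HFKh(-Y_\Lambda,\Lambda',P_\Lambda).
\]
Coefficients are always in $\FF_2$.

Now let $(X,\omega)$ be a connected Weinstein cobordism from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$.
A \emph{Lagrangian concordance} is an exact Lagrangian annulus $L \subset X$ with Legendrian
boundary $-\Lambda_- \cup \Lambda_+$. It is \emph{regular} if the Liouville field becomes tangent to~$L$
after a Weinstein homotopy that keeps $L$ Lagrangian~\cite[Definition~2.1]{EGL}.
Filling $X \setminus N(L)$ with $I \times S^1 \times D^2$ along the contact framing gives a concordance
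$(X_L,L')$ from $(Y_{\Lambda_-},\Lambda_-')$ to $(Y_{\Lambda_+},\Lambda_+')$.
The marked points cut each end of $L'$ into two arcs $R_+$ and~$R_-$. A \emph{decoration} of $L'$ is a pair of
disjoint arcs, one joining the two copies of~$R_+$ and one joining the two copies of~$R_-$.
The symplectic form singles out one of them.

\begin{defn} \label{def:dec}
Choose a fibration $t \colon L \to I$ with $t^{-1}(0) = \Lambda_-$ and $t^{-1}(1) = \Lambda_+$.
As $\omega$ identifies the normal bundle of $L$ with $T^*L$, the covector fields $\pm dt$ push $L$ off to two
annuli in $\partial N(L)$. Along $\partial L$, these are the positive and negative Reeb push-offs.
Hence, up to isotopy, the annuli are the unions of the meridians of $L'$ over a decoration~$\sigma_0$.
We call this the \emph{Lagrangian decoration}. For $k \in \Z$, let $\sigma_k$ be its image under $k$ Dehn twists
along the core of~$L'$.
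\end{defn}

The space of fibrations $t$ is connected, so $\sigma_0$ is well-defined up to isotopy. Every decoration is
isotopic to exactly one~$\sigma_k$. Let $\varsigma$ be the automorphism of
$\HFKh(-Y_{\Lambda_-},\Lambda_-',P_{\Lambda_-})$ that moves the marked points once around $\Lambda_-'$,
in the direction that matches the Dehn twists.

\begin{thm} \label{thm:main}
Let $L$ be a regular Lagrangian concordance from $\Lambda_-$ to $\Lambda_+$ in a Weinstein cobordism $(X,\omega)$.
For $k \in \Z$, let
\[
F_k \colon \HFKh(-Y_{\Lambda_+},\Lambda_+',P_{\Lambda_+}) \to \HFKh(-Y_{\Lambda_-},\Lambda_-',P_{\Lambda_-})
\]
be the map induced by the reverse of $(X_L,L',\sigma_k)$. Then
\[
F_0(\EH(\Lambda_+)) = \EH(\Lambda_-), \quad \text{and} \quad
F_k(\EH(\Lambda_+)) = \varsigma^k(\EH(\Lambda_-)) \text{ for every } k.
\]
In particular, every decoration takes $\EH(\Lambda_+)$ to $\EH(\Lambda_-)$ if and only if
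$\varsigma$ fixes $\EH(\Lambda_-)$.
\end{thm}

This is the main theorem of Golla and Juh\'asz~\cite[Theorem~1.2]{GJ}, with one correction:
they state it for an arbitrary decoration, without the factor~$\varsigma^k$.
Their proof identifies the incoming end of the cobordism with $M_{\Lambda_-}$ by a map that depends on the decoration,
and treats this map as a contactomorphism \cite[Definition~4.1]{GJ}. This is justified for~$\sigma_0$.
If one re-identifies the incoming end so as to untwist $\sigma_k$, then Theorem~\ref{thm:main} is their statement for every~$k$.
If the ends are kept fixed, then the statement without $\varsigma^k$ is false, already for a trivial cylinder.

\begin{prop} \label{prop:example}
There is a Legendrian knot $\Lambda$ in a closed contact 3-manifold such that
$\varsigma(\EH(\Lambda)) \neq \EH(\Lambda)$.
\end{prop}

The second theorem of \cite{GJ} concerns the invariant $\LOSS(\Lambda,P) \in \HFKh(-Y,\Lambda,P)$ of
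Lisca, Ozsv\'ath, Stipsicz, and Szab\'o~\cite{LOSS}, where $P$ is a pair of points on~$\Lambda$.
It holds as stated in \cite[Theorem~1.3]{GJ}, so the obstructions derived from it there are unaffected.

\begin{thm} \label{thm:L}
Let $L$ be as in Theorem~\ref{thm:main}. Let $P_\pm \subset \Lambda_\pm$ be any pairs of marked points,
let $\sigma$ be any decoration of $L$, and set $\cL = (X,L,\sigma)$. Then the reverse of $\cL$ satisfies
\[
F_{\ol{\cL}}\bigl(\LOSS(\Lambda_+,P_+)\bigr) = \LOSS(\Lambda_-,P_-).
\]
\end{thm}

Baldwin and Sivek~\cite{BS} had earlier proved a related result in monopole Floer homology, and Baldwin, Lidman, and
Wong~\cite{BLW} later used grid diagrams to treat decomposable cobordisms in the standard contact~$\R^3$.

As in \cite{GJ}, we start from the fact that the exterior of $L$ is built from Weinstein handles.
The Floer-theoretic content of both theorems is then that such handles preserve the contact class.
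Golla and Juh\'asz quote this from \cite[Theorem~11.24]{cob}. The usual approach to such statements,
which goes back to Ozsv\'ath and Szab\'o~\cite{OSz} and was adapted to sutured manifolds in \cite{contact},
is to fit an open book to the attaching circle and count holomorphic triangles.

We replace this step by a formal argument (Proposition~\ref{prop:handles}).
A Weinstein $i$-handle is attached inside a standard ball or solid torus, whose sutured Floer homology is~$\FF_2$.
So it multiplies the contact class by a constant $\varepsilon_i$ that depends only on~$i$.
A 1-handle can be cancelled by a 2-handle, so $\varepsilon_1\varepsilon_2 = 1$.
This requires no adapted open book, no Heegaard diagram, and no computation of a handle map. It relies only on
the general properties listed in Section~\ref{sec:SFH}. Both theorems follow from it directly,
without the parametrized concordances of \cite[Section~3]{GJ}.

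The idea of studying a contact class on a small model piece comes from Ghiggini, Honda, and
Van Horn-Morris~\cite{GHV} and from the gluing theory of \cite{TQFT}. We have not seen the cancellation argument elsewhere.
The example in Proposition~\ref{prop:example} was suggested by the work of Min and Varvarezos~\cite{MV} on
convex torsion in the figure-eight knot complement. It is not needed for the proofs of the theorems.

\section{Background}

\subsection{Lagrangian concordances}
We follow Cieliebak and Eliashberg~\cite{CE} for Weinstein structures $(\omega,v,\phi)$. The zeros of the Liouville
field $v$ are hyperbolic, and they are the critical points of the Morse function~$\phi$, which increases along~$v$ elsewhere.
We use two standard results.

\begin{enumerate}
\item[(W1)] Weinstein handles can be ordered by index. A pair of Weinstein handles of consecutive indices, joined by a single
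transverse trajectory, can be created near any regular point, and can be cancelled near its stable manifolds,
by a Weinstein homotopy \cite[Propositions~12.21 and~12.22]{CE}.
\item[(W2)] If $v$ is tangent to $L$, then, after a Weinstein homotopy that preserves this condition, $\phi$ has a regular value $c$
with the following properties. Each critical point below $c$ lies on $L$ and has the same index for $\phi$ and for~$\phi|_L$.
No critical point above $c$ lies on~$L$ \cite[Lemma~2.2]{EGL}.
\end{enumerate}

The next lemma is the geometric input that \cite{GJ} takes from~\cite{EGL}; see also
Breen~\cite[Lemma~3.9 and Corollary~1.10]{Breen}. We include its derivation from (W2), since we need to keep track of the framing.

\begin{lem} \label{lem:normal}
If $L$ is a regular Lagrangian concordance, then $(X,L)$ is obtained from $I \times (Y_-,\Lambda_-)$ by attaching Weinstein 1- and 2-handles
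away from $N(\Lambda_-)$. The identification respects the contact structures on both ends, and it takes
the normal field $dt$, up to homotopy relative to $\partial L$, to the Reeb field of $Y_-$.
\end{lem}

\begin{proof}
By Gray stability, the statement is unaffected by Weinstein homotopies that keep $L$ a Lagrangian concordance. So choose $c$ as in (W2), and put
$X_0 = \{\phi \le c\}$ and $L_0 = L \cap X_0$. Above $c$, the surface $L$ is a product under the flow and the handles miss it.
As $X$ is connected, (W1) lets us cancel the 0-handles among them away from~$L$.

It therefore suffices to find a Liouville field $v'$ on $X_0$, equal to $v$ near $\partial X_0$ and tangent to the annulus~$L_0$,
all of whose trajectories run from $Y_-$ to $\{\phi = c\}$. Indeed, its flow identifies $X_0$ with a piece of a symplectization
and $L_0$ with a cylinder over~$\Lambda_-$. In the symplectization $d(e^t\alpha)$,
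the Reeb field of $\alpha$ is $\omega$-dual to $e^t dt$, as required.

A Liouville field that restricts to a vector field $a$ on $L_0$ induces a linear vector field $V_a$ on the normal bundle $T^*L_0$.
Since its flow rescales $\omega$, the field $V_a$ is the sum of the radial field and the cotangent lift of~$a$.
Say that $a$ \emph{expands} a fiber metric $\rho$, viewed as a quadratic function, if $V_a(\rho)$ is positive definite.

Let $u = v|_{L_0}$. Choose product coordinates on $L_0$ with $dt(u) > 0$ near~$\partial L_0$.
Let $\chi \colon L_0 \to [0,1]$ equal $1$ near $\partial L_0$ and be supported in $\{dt(u) > 0\}$.
At the zeros of~$u$, the equality of indices says that the normal eigenvalues have positive real part.
So there is a fiber metric $|p|^2$ that $u$ expands at these points.
At the zeros of $\chi u$, we have $\chi = 0$ and $d\chi = 0$, so $V_{\chi u}$ is radial and $\chi u$ expands $|p|^2$ there.
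Away from their zeros, $u$ and $\chi u$ strictly increase~$\phi$, and
\[
V_a\bigl(e^{C\phi}|p|^2\bigr) = e^{C\phi}\bigl(C\,a(\phi)\,|p|^2 + V_a|p|^2\bigr).
\]
By compactness, $u$ and $\chi u$ both expand $\rho = e^{C\phi}|p|^2$ when $C$ is large. Hence so does
$u' = \chi u + \delta(1-\chi)\,\partial_t$ for small $\delta > 0$. Note that $dt(u') > 0$ on all of~$L_0$.

Regard $\rho$ and $t$ as functions on a tubular neighborhood of~$L_0$. Since $L_0$ is Lagrangian, there is a function $H$, vanishing
on $L_0$ and near $\partial X_0$, whose Hamiltonian field $\nabla^\omega H$ restricts to $u'-u$.
On a thin tube $T = \{\rho \le \eta\}$, the derivatives of $\rho$ along $v$ and $v + \nabla^\omega H$
are both at least $\kappa\rho$ for some $\kappa > 0$. Let $f \colon \R \to [0,1]$ equal $1$ near $0$ and vanish near $[\eta,\infty)$, and set
\[
v' = v + \nabla^\omega\bigl(f(\rho)H\bigr).
\]
As $\nabla^\omega\rho$ preserves $\rho$, we have $v'(\rho) = v(\rho) + f(\rho)(\nabla^\omega H)(\rho) \ge \kappa\rho$ on~$T$.
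So a trajectory of $v'$ that stays in $X_0$ for infinite forward or backward time either ends up outside~$T$ or converges to~$L_0$.
Both are impossible, because $v'(\phi)$ has a positive lower bound outside~$T$, and $v'(t)$ has one near~$L_0$.
\end{proof}

\subsection{Sutured Floer homology} \label{sec:SFH}
Let $M$ be a compact, connected contact 3-manifold with non-empty convex boundary and dividing set~$\gamma$.
We write $\EH(M) \in \SFH(-M)$ for its contact class in $\SFH(-M,-\gamma)$.

A sutured cobordism \cite{cob} is a 4-manifold with a contact structure on the vertical part $Z$ of its boundary.
It is \emph{special} if $Z = I \times \partial M$ with the $I$-invariant contact structure. Attaching 4-dimensional handles to
$I \times M$ along $\{1\} \times \Int(M)$ gives a special cobordism $W$ from $M$ to some~$M'$. We denote the map induced by its reverse by
\[
G_W \colon \SFH(-M') \to \SFH(-M).
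\]
The map of a decorated concordance is, by definition, the map of its exterior, where the normal circle bundle $Z$ carries the
$S^1$-invariant contact structure whose dividing set on the base is the decoration. We use the following properties.

\begin{enumerate}
\item[(F1)] Cobordism maps respect composition and diffeomorphisms, and a product induces the identity \cite[Theorem~11.12]{cob}.
\item[(F2)] Let $N \subset \Int(M)$ be a compact codimension zero submanifold with connected convex boundary. The contact structure on $M \setminus N$ induces a
gluing map $\Phi \colon \SFH(-N) \to \SFH(-M)$, and $\Phi(\EH(N)) = \EH(M)$ \cite[Theorem~1.1]{TQFT}; see also~\cite{JZ}.
\item[(F3)] Gluing commutes with disjoint handle attachments \cite[Proposition~11.5]{cob}. That is, suppose the handles of $W$ are
attached in $\Int(N)$, where they form a cobordism $W_N$ from $N$ to~$N'$. If $\Phi'$ is the gluing map for
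$M' \setminus N' = M \setminus N$, then $G_W \circ \Phi' = \Phi \circ G_{W_N}$.
\item[(F4)] A product sutured manifold has $\SFH \cong \FF_2$ \cite[Proposition~9.4]{sutured},
and the standard contact ball has non-zero contact class~\cite{contact}.
\end{enumerate}

Properties (F1) and (F3) concern smooth handles and make no reference to Weinstein structures.

As in \cite{GJ}, we use the description of the LOSS invariant due to Stipsicz and V\'ertesi~\cite{SV}.
Let $B_P$ be the basic slice with dividing set $\gamma_\Lambda$ on one side and the two meridians over $P$ on the other,
with its sign fixed by the orientation of~$\Lambda$. Then
\begin{equation} \label{eqn:SV}
\LOSS(\Lambda,P) = \EH(M_\Lambda \cup B_P).
\end{equation}

\section{Weinstein handles}

\begin{prop} \label{prop:handles}
If the cobordism $W$ from $M$ to $M'$ is obtained by attaching Weinstein 1- and 2-handles, then $G_W(\EH(M')) = \EH(M)$.
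\end{prop}

\begin{proof}
Let $N_1$ be the standard contact ball, and let $N_2$ be the standard neighborhood of a Legendrian knot.
They are the product sutured manifolds over a disk and an annulus, so $\SFH(-N_i) \cong \FF_2$ by~(F4).
We have $\EH(N_1) \neq 0$ by (F4). Since $N_2$ embeds in $N_1$, we also have $\EH(N_2) \neq 0$ by~(F2).

Attach a Weinstein 1-handle to $N_1$ at a fixed pair of framed points, and a Weinstein 2-handle to $N_2$ along its core.
Denote the resulting cobordisms by $W_i \colon N_i \to N_i'$. As $\EH(N_i)$ spans $\SFH(-N_i)$, there are constants
$\varepsilon_1, \varepsilon_2 \in \FF_2$ such that
\[
G_{W_i}(\EH(N_i')) = \varepsilon_i\, \EH(N_i).
\]

Suppose that $W$ consists of a single Weinstein $i$-handle attached to an arbitrary~$M$. Then it arises from $W_i$ by a contact embedding of $N_i$
in~$\Int(M)$. For $i = 2$, this is the Legendrian neighborhood theorem. For $i = 1$, it holds because $M$ is connected,
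so a contact isotopy moves the two framed feet to the chosen position in a Darboux ball. By (F2) and (F3),
\begin{equation} \label{eqn:constant}
\begin{split}
G_W(\EH(M')) &= G_W \circ \Phi'(\EH(N_i')) = \Phi \circ G_{W_i}(\EH(N_i')) \\
&= \varepsilon_i\, \Phi(\EH(N_i)) = \varepsilon_i\, \EH(M).
\end{split}
\end{equation}

To find the constants, use (W1) to write the product $I \times N_1$ as a Weinstein 1-handle followed by a cancelling Weinstein 2-handle.
The product induces the identity, so (F1) and two applications of \eqref{eqn:constant} give
\[
\EH(N_1) = \varepsilon_1\varepsilon_2\, \EH(N_1).
\]
Hence $\varepsilon_1 = \varepsilon_2 = 1$. The proposition follows from \eqref{eqn:constant}, one handle at a time.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Present $(X,L)$ as in Lemma~\ref{lem:normal}, with $N(L) = I \times N(\Lambda_-)$. The common exterior $W$ of $L$ and $L'$ is then
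obtained by attaching Weinstein handles to $M_{\Lambda_-}$, and its outgoing end is the contact manifold~$M_{\Lambda_+}$.

By the last assertion of the lemma, $\sigma_0$ consists of two vertical arcs in $L' = I \times \Lambda_-'$.
Choose coordinates $(t,\theta)$ on $L'$ such that $\sigma_0 = \{\cos\theta = 0\}$, and let $\psi$ be the meridional coordinate on
$Z = L' \times S^1$. The $S^1$-invariant contact structure determined by $\sigma_0$ is
\[
\ker(\cos\theta\, d\psi \pm \sin\theta\, dt),
\]
with the sign given by the orientation of~$Z$. This is also $I$-invariant, so the sutured cobordism is special and $F_0 = G_W$.
Proposition~\ref{prop:handles} gives $F_0(\EH(\Lambda_+)) = \EH(\Lambda_-)$.

For $\sigma_k$, push the $k$ twists into a collar of the incoming end. This collar is the mapping cylinder of the diffeomorphism
that moves the marked points $k$ times around~$\Lambda_-'$. Hence $F_k = \varsigma^k \circ F_0$ by~(F1).
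\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Use Lemma~\ref{lem:normal} again. Up to isotopy, $\sigma$ is traced out by an isotopy $g_t$ of $\Lambda_-$ within itself,
with $g_0 = \Id$ and $g_1(P_-) = P_+$. This is a Legendrian isotopy, so it extends to a contact isotopy of $Y_-$ supported near~$\Lambda_-$.
After changing the product structure on $I \times Y_-$ by this contact isotopy, we may assume that $\sigma$ is vertical and $P_+ = P_-$.

Identify the exterior of a thinner neighborhood of $\Lambda_\pm$ with $M_{\Lambda_\pm} \cup B_{P_\pm}$.
The exterior $W$ of $L$ is then obtained by attaching Weinstein handles to $M_{\Lambda_-} \cup B_{P_-}$, away from the basic slice,
and its outgoing end is $M_{\Lambda_+} \cup B_{P_+}$. As $\sigma$ is vertical, $F_{\ol{\cL}} = G_W$ as in the previous proof.
Now apply Proposition~\ref{prop:handles} and equation~\eqref{eqn:SV}.
\end{proof}

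\section{Twisted decorations}

It remains to show that the factor $\varsigma^k$ is needed. We use the theorem of Sarkar~\cite[Theorem~1.1]{Sarkar} that, for a knot in $S^3$,
moving the basepoints once around the knot acts on $\HFKh$ by $\Id + \Psi_z\Phi_w$. Here $\Phi_w$ and $\Psi_z$ count
holomorphic disks of index one with $(n_w,n_z) = (1,0)$ and $(0,1)$, respectively.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray] (0,-3) rectangle (6,3);
\draw[red,thick] (0,0) -- (6,0);
\draw[blue,thick] (3,0) arc (180:0:0.5);
\draw[blue,thick] (2,0) arc (180:0:1.5);
\draw[blue,thick] (2,0) arc (180:360:0.5);
\draw[blue,thick] (1,0) arc (180:360:1.5);
\draw[blue,thick] (1,0) -- (1,2) -- (3,3);
\draw[blue,thick] (3,-3) -- (5,-2) -- (5,0);
\foreach \i in {1,...,5} {\fill (\i,0) circle (1.5pt);}
\node[above left] at (1,0) {\small $x_1$};
\node[above left] at (2,0) {\small $x_2$};
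\node[above left] at (3,0) {\small $x_3$};
\node[below right] at (4,0) {\small $x_4$};
\node[below right] at (5,0) {\small $x_5$};
\node at (3.5,0.22) {\small $w$};
\node at (2.5,-0.25) {\small $z$};
\node[red,right] at (6,0) {$\alpha$};
\node[blue,left] at (1,1.7) {$\beta$};
\end{tikzpicture}
\caption{A doubly pointed diagram on the torus.} \label{fig:diagram}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
In the torus $\R^2/6\Z^2$, let $\alpha$ be the horizontal axis, and let $x_i = (i,0)$ for $1 \le i \le 5$.
Let $\beta$ consist of the upper semicircles $x_3x_4$ and $x_2x_5$, the lower semicircles $x_2x_3$ and $x_1x_4$,
and the polygonal path through $(1,0)$, $(1,2)$, $(5,4)$, and $(5,6)$. Put $w = (3.5,0.25)$ and $z = (2.5,-0.25)$;
see Figure~\ref{fig:diagram}. Since $\alpha \cdot \beta = \pm 1$, this is a diagram of a knot in~$S^3$.
Removing small disks about $w$ and $z$ gives a diagram $(\Sigma,\alpha,\beta)$ of its exterior~$M$ with meridional sutures.

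We first realize $x_3$ as a contact class. The segment from $w$ to $z$ meets $\alpha \cup \beta$ only at~$x_3$.
Let $Q \subset \Sigma$ be a thin band around it, and let $S$ be the closure of $\Sigma \setminus Q$.
Let $A \subset S$ be a band around the arc $\alpha \cap S$ whose ends are the two arcs of $Q \cap S$.
Let $h \colon A \to S$ be an embedding onto a band around $\beta \cap S$ that is the identity near these ends.
As $\alpha$ and $\beta$ cross once in $Q$, we can orient $S$ so that both endpoints of $\beta \cap S$ are displaced from
those of $\alpha \cap S$ in the positive direction along~$\partial S$.

Then $(S,A,h)$ is a partial open book, and so it defines a contact structure~$\zeta$~\cite{EO}.
The diagram that \cite[Section~2]{contact} associates to it is $(\Sigma,\alpha,\beta)$, with $Q$ as the top copy of~$A$.
Thus $\zeta$ is a contact structure on $M$, suitably oriented, and $\EH(\zeta) = [x_3]$.
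In the complex computing $\SFH(-M)$, disks leave $x_3$ through the two quadrants that meet the sutures;
this is the reason that the contact generator is a cycle. Here these are the quadrants containing $w$ and~$z$.

In the universal cover, a lift of $\alpha$ and a lift of $\beta$ meet in five points and bound six bigons,
one for each pair in $\{x_2,x_4\} \times \{x_1,x_3,x_5\}$. Each contains exactly one basepoint. With the orientation just described, they are
\[
\begin{array}{llll}
\text{containing } w\colon & x_3 \to x_4, & x_2 \to x_1, & x_2 \to x_5; \\
\text{containing } z\colon & x_3 \to x_2, & x_4 \to x_1, & x_4 \to x_5.
\end{array}
\]
So the $x_i$ form a basis of $\SFH(-M)$, and
\[
\Psi_z\Phi_w(x_3) = \Phi_w\Psi_z(x_3) = x_1 + x_5 \neq 0.
\]
By Sarkar's theorem, the basepoint moving map does not fix $\EH(\zeta)$.

Finally, glue a standard neighborhood of a Legendrian knot $\Lambda$ to $(M,\zeta)$, matching the dividing sets.
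This gives a closed contact manifold $(Y,\xi)$ in which $(M_\Lambda,\xi|_{M_\Lambda}) = (M,\zeta)$. Hence
$\varsigma(\EH(\Lambda)) \neq \EH(\Lambda)$.
\end{proof}

For this knot, the cylinder $I \times \Lambda$ in the symplectization of $(Y,\xi)$ is a regular Lagrangian concordance.
Its map preserves $\EH(\Lambda)$ for the decoration~$\sigma_0$, but not for~$\sigma_1$.

\end{document}
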